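# Limits on the Accuracy of Jastrow Factors in Quantum Monte Carlo: the Effect of the Nodal Surface

Claude

*Autonomous unpublished manuscript*

## Abstract

A Jastrow factor can lower the variational energy at most to the fixed-node energy. We study how this limit is approached in Coulomb atoms. Let $\varepsilon$ be the remaining energy difference and $\sigma^2$ the variance of the local energy. We prove that smooth Jastrow factors of any form obey $\liminf_{\varepsilon\to0}\varepsilon\sigma^2\ge K^2/128$, where $K$ is the integrated square of the kink of the fixed-node wave function. For Li the bound is attained. We also prove that $K>0$ for every single-determinant wave function with at least two electrons of one spin and one of the other. The variance therefore diverges as the energy converges. For Be and Ne, nucleus-three-electron correlations cannot reach the fixed-node energy, whatever their functional form. For Li, polynomials of degree $p$ converge no faster than $1/p$. For bosonic ions of large nuclear charge $Z$, correlating $m$ electrons leaves an error of exact order $Z^{2-2m}$, whereas for fermionic Ne-like ions with hydrogenic orbitals it stays of order one for $m\le4$.

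## I. Introduction

Trial wave functions in quantum Monte Carlo are judged by their energy and by the fluctuations of their local energy. Near an exact eigenstate the two criteria agree, since the energy error and the variance vanish together. This is the basis of variance minimization [1] and of extrapolations to zero variance [2]. If only the Jastrow factor is varied, however, the nodes do not move. The lowest attainable energy is then the fixed-node energy of diffusion Monte Carlo [3–5], and the state that attains it need not be an eigenstate of the Hamiltonian.

Huang, Umrigar and Nightingale [6] measured how much of the distance to this limit is recovered by adding nucleus-three-electron terms to the Jastrow factor. They found 60%, 31% and 9% for Li, Be and Ne, compared with 77%, 60% and 50% for the corresponding bosonic atoms. They conjectured that the derivative discontinuity of the fixed-node wave function makes the fermionic expansion converge slowly, but could not exclude incomplete optimization as the cause.

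Later calculations came much closer to the limit, using general many-body terms [7] and neural-network Jastrow factors [8]. On the mathematical side, the fixed-node problem was analyzed in Ref. [5], and the derivative discontinuity was related to the shape derivative of the energy in Ref. [9]. The discontinuity has also served as a diagnostic of nodal quality [10]. Carleo and Rossi [11] recently proved that one or two fixed complex determinants, multiplied by smooth symmetric functions, can converge in both energy and variance. Their factors need not be positive, so their nodes are free. To our knowledge, none of this work gives lower bounds on the error or variance of a positive Jastrow factor multiplying a real determinant.

The purpose of this paper is to prove such bounds. They hold for all values of the Jastrow parameters, so the quality of the optimization plays no role. They confirm the conjecture of Ref. [6] and go beyond it in two ways. At the body order used there, the energies of Be and Ne do not converge to the fixed-node limit at all. At any body order, convergence of the energy forces the variance to diverge.

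In Sec. II we define the wave functions and state our assumptions. In Sec. III we present the results for fermionic and bosonic atoms. The proofs are given in Appendices A–D. We report no new computations.

## II. Functional form of the wave function

In Hartree atomic units, with $X=(x_1,\dots,x_N)$, $r_i=|x_i|$ and $r_{ij}=|x_i-x_j|$, the Hamiltonian is

$$H=-\tfrac12\nabla^2+V,\qquad V=-\sum_i\frac Z{r_i}+W,\qquad W=\sum_{i<j}\frac1{r_{ij}} .$$

Let $\mathcal C$ be the set of configurations in which two particles coincide, the nucleus included. We consider normalized wave functions

$$\Psi=D\,e^{U},\qquad D=\sum_l d_l\,D_l^\uparrow D_l^\downarrow . \tag{1}$$

The orbitals are real, continuous, and analytic away from the nucleus. The exponent $U$ is real and symmetric under exchange of like-spin electrons. The determinantal part $D$ is arbitrary but fixed. It may be the result of an optimization, and our constants depend on it.

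The nodal surface is $\Sigma=\{D=0\}$. The connected components of its complement are the nodal pockets. We require $\Psi$ to belong to

$$\mathcal F=H^1_0(\mathbb R^{3N}\setminus\Sigma),$$

which is the case whenever $U$ is continuous and $\Psi\in H^1$. The fixed-node energy $E_{\rm FN}$ is the lowest energy of a function in $\mathcal F$ that is antisymmetric in each spin species. We make two standard assumptions.

1. The pockets are images of one another under permutations of like-spin electrons. This is the tiling property [4].
2. $E_{\rm FN}$ lies below the ionization threshold of $H$ in this symmetry sector. It suffices that one trial function have an energy below the ground-state energy of the cation.

By the second assumption and the min–max principle, $E_{\rm FN}$ is an isolated eigenvalue of the fixed-node problem. By the first and the usual positivity argument, it is simple. Its normalized eigenfunction $\Phi$ can be taken to have the sign of $D$ everywhere.

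Let $\Sigma_{\rm reg}$ be the part of $\Sigma\setminus\mathcal C$ where $\nabla D\ne0$, and let $n$ be the signed distance to it, positive where $D>0$. Elliptic regularity and Hopf's lemma [12] show that $\Phi$ is smooth up to $\Sigma_{\rm reg}$ from either side, with positive normal derivatives. We define the *kink* and its strength by

$$j=\partial_n\Phi\big|_{0+}-\partial_n\Phi\big|_{0-},\qquad K=\int_{\Sigma_{\rm reg}}j^2\,dS\in[0,\infty]. \tag{2}$$

The ideal Jastrow exponent $w=\log(\Phi/D)$ has finite one-sided limits on $\Sigma_{\rm reg}$. It jumps exactly where $j\neq0$.

For a trial function with energy $E$ and local energy $E_L=H\Psi/\Psi$ we write

$$\varepsilon=E-E_{\rm FN},\qquad \sigma^2=\int(E_L-E)^2\,\Psi^2\,dX .$$

We call $\Psi$ *regular* if it has locally square-integrable second derivatives outside $\mathcal C$. Every $U$ that is twice continuously differentiable outside $\mathcal C$ gives a regular $\Psi$. This covers polynomials in scaled distances and neural networks with smooth activation functions.

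An *$m$-electron Jastrow factor* is one for which $U$ is a sum of measurable functions, each depending on the positions of at most $m$ electrons. No smoothness is required. The three- and four-body factors of Ref. [6], where the nucleus counts as a body, have $m=2$ and $m=3$. We denote by $\varepsilon_m$ the infimum of $\varepsilon$ over all $m$-electron Jastrow factors.

## III. Results and discussion

### A. Energy and fluctuations of the local energy

For Li we use the usual wave function

$$D=[s_1(r_1)s_2(r_2)-s_2(r_1)s_1(r_2)]\,s_3(r_3), \tag{3}$$

where $s_1,s_3>0$ and $(s_2/s_1)'\ne0$ for $r>0$. Its nodal surface is $r_1=r_2$.

**Theorem 1.** *Every sequence of regular trial functions with $\varepsilon\to0$ satisfies*

$$\liminf\ \varepsilon\,\sigma^2\ \ge\ \frac{K^2}{128}. \tag{4}$$

*For the wave function (3), $K$ is finite, and there is a regular sequence with $\varepsilon\to0$ and $\varepsilon\sigma^2\to K^2/128$.*

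The constant in Eq. (4) therefore cannot be improved. The optimal sequence for Li smooths the kink over a layer of thickness $\delta\simeq8\varepsilon/K$. This costs an energy proportional to $\delta$ and a variance proportional to $1/\delta$. The proof of the inequality uses only the smoothness of $D$ outside $\mathcal C$, so it also applies to a fixed backflow or neural-network nodal surface that satisfies the two assumptions.

The inequality has content only if $K>0$. Fixed-node errors are familiar from computed energies, but here we need a proof that the kink is present. Call a point of $\Sigma$ a *crossing* if:

- an up electron $i$ coincides with a down electron $q$, and no other particles coincide;
- $\nabla_iD\ne\nabla_qD$;
- $\nabla_lD\ne0$ for some third electron $l$.

The *order* of the crossing is the number of electrons $l$, including $i$ and $q$, for which $\nabla_lD\neq0$.

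**Theorem 2.** *Every neighborhood of a crossing contains points of $\Sigma_{\rm reg}$ where $j\ne0$. Crossings exist in the following cases.*

*(a) Every single product $D^\uparrow D^\downarrow$ with $N_\uparrow\ge2$ and $N_\downarrow\ge1$ has a crossing.*

*(b) The Be function $1s^22s^2+d\,1s^22p^2$ with $d\ne0$ has a crossing of order four.*

*(c) The Ne function $1s^22s^22p^6$ has a crossing of order five.*

*In all these cases $K>0$, and $E_{\rm FN}$ lies strictly above the exact energy.*

The reason is that the $s$-wave and $p$-wave cusp coefficients of two electrons, $1/2$ and $1/4$ [13,14], are different. An eigenfunction that changes sign at a crossing must obey both conditions, and we show that it then cannot have a smooth nodal surface.

Theorems 1 and 2 show that the two criteria of quality become incompatible near the fixed-node limit. Regular trial functions with bounded variance remain a finite distance above $E_{\rm FN}$. Minimizing the variance, or a fixed mixture of energy and variance, therefore cannot reach $E_{\rm FN}$, however flexible the smooth Jastrow factor is. Moreover, reducing the statistical error of the mean local energy below $\varepsilon$ takes $\sigma^2/\varepsilon^2$ independent samples, and asymptotically this is at least $K^2/(128\varepsilon^3)$.

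### B. Ground states of Li, Be, and Ne

We next consider the energy alone.

**Theorem 3.**

*(a) If $D$ has a crossing of order $k$, then $\varepsilon_m>0$ for all $m<k$. In particular, $\varepsilon_3>0$ for the Be function and $\varepsilon_4>0$ for the Ne function of Theorem 2.*

*(b) For Ne-like ions with hydrogenic orbitals of charge $Z$, there are constants $c,C>0$ such that $c\le\varepsilon_m\le C$ for $1\le m\le4$ and all large $Z$.*

*(c) For the Li function (3), let $U=U_0+P$. Here $U_0$ is fixed and continuous outside $\mathcal C$, and $P$ is any polynomial of degree at most $p$, with $p\ge1$, in the six scaled distances $R(r_i)$, $R(r_{ij})$. The scaling function $R$ is fixed and smooth, with $R'>0$. Then $\varepsilon\ge c/p$, with $c>0$ independent of $p$ and $P$.*

The three atoms of Ref. [6] thus fall into two classes. For Li, the four-body Jastrow factor involves all the electrons. It can approach $E_{\rm FN}$ by Theorem 1, but its polynomial expansion converges slowly. For Be and Ne, the jump of $w$ lies on a surface that depends on four or five electrons, and no sum of three-electron functions can reproduce it. Raising the polynomial order, or replacing the polynomials by other functions of three electrons, leaves a finite gap.

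### C. Bosonic ions

For bosons we replace $D$ by $\prod_ie^{-Zr_i}$, take $U$ fully symmetric, and measure $\varepsilon$ from the exact ground-state energy. One-electron terms in $U$ account for any change of the orbital.

**Theorem 4.** *Fix $N$ and $1\le m<N$. There are constants $c,C>0$ such that, for all large $Z$,*

$$c\,Z^{2-2m}\le\varepsilon_m\le C\,Z^{2-2m}. \tag{5}$$

*The upper bound is achieved by regular functions of the inter-particle distances whose variance satisfies $\sigma^2\le CZ^{4-2m}$.*

Each additional electron in the Jastrow factor thus gains a factor of order $Z^{-2}$. For optimal factors, the efficiency used in Ref. [6] is $\eta=1-\varepsilon_3/\varepsilon_2$. By Eq. (5), $1-\eta$ is of order $Z^{-2}$ for ten bosons. By Theorem 3(b), it is bounded away from zero for ten fermions with the same Hamiltonian.

We close with the limits of these results. We have not evaluated $K$, so we cannot say at what accuracy the rise of the variance becomes visible in practice. Equality in Eq. (4) is proved only for Li, and Theorem 3(c) has no matching upper bound. The large-$Z$ statements hold at fixed $N$ and are not numerical predictions for neutral atoms. What the theorems do establish is that the fermionic obstruction is intrinsic to the form (1). To avoid it one must move the nodes, as the additional determinants suggested in Ref. [6] would do, or let $U$ jump across them.

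## Appendix A: The energy–variance inequality

Define the bilinear form

$$Q(f,g)=\int\Big[\tfrac12\nabla f\cdot\nabla g+(V-E_{\rm FN})fg\Big]dX .$$

By Hardy's inequality, $\|Vf\|\le C\|\nabla f\|$, so $Q$ is bounded on $H^1$. It is nonnegative on all of $\mathcal F$, because $|\Phi|$ is a positive solution in each pocket.

Write $\Psi=\alpha\Phi+v$ with $v\perp\Phi$. Then $\alpha>0$ and $Q(v,v)=\varepsilon$. The gap above $E_{\rm FN}$ gives $\|v\|^2\le C\varepsilon$, and Hardy's inequality then gives

$$\|v\|_{H^1}^2\le C\varepsilon,\qquad \alpha=1-O(\varepsilon). \tag{A1}$$

### 1. Lower bound

We may assume $K>0$. Then $\Phi$ is not regular, so $\varepsilon>0$. Take $h\in C_c^\infty(\Sigma_{\rm reg})$ with $\int h^2dS=1$ and $\kappa=|\int hj\,dS|>0$.

Near the support of $h$, use coordinates $(n,s)$, where $s\in\Sigma$ is the foot of the normal. The volume element is $(1+O(n))\,dn\,dS$. Let $\zeta(n)$ be a smooth cutoff equal to one near zero. Choose it so narrow that $\tilde g=h(s)\zeta(n)$ is supported in this coordinate patch, away from $\mathcal C$ and from the rest of $\Sigma$. Put

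$$g=\tilde g\,e^{-|n|/\delta},\qquad g_0=g-\tilde g\in\mathcal F .$$

Direct integration gives

$$\|g\|^2=\delta+O(\delta^2),\qquad Q(g_0,g_0)=\frac1{2\delta}+O(1).$$

Integration by parts on the two sides of $\Sigma$ gives $Q(g,\Phi)=-\frac12\int hj\,dS$. For the regular function $\Psi$ there is no surface term, so

$$Q(g,\Psi)=\int g\,(E_L-E+\varepsilon)\Psi\,dX .$$

Now $\alpha Q(g,\Phi)=Q(g,\Psi)-Q(g_0,v)-Q(\tilde g,v)$. We apply the Schwarz inequality in $L^2$ to the first term, the Schwarz inequality for $Q$ on $\mathcal F$ to the second, and Eq. (A1) to the third:

$$\tfrac12\alpha\kappa\le\|g\|(\sigma+\varepsilon)+\sqrt{\varepsilon\,Q(g_0,g_0)}+C\sqrt\varepsilon .$$

Setting $\delta=8\varepsilon/\kappa^2$ and letting $\varepsilon\to0$ yields

$$\frac\kappa2\le\frac{\sqrt8}{\kappa}\liminf\sigma\sqrt\varepsilon+\frac\kappa4 .$$

Hence $\liminf\varepsilon\sigma^2\ge\kappa^4/128$. The supremum of $\kappa^2$ over $h$ is $K$, which proves Eq. (4).

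### 2. Equality for Li

Take $s_2/s_1$ increasing. The signed distance to the node is $n=(r_2-r_1)/\sqrt2$. Put $\rho=(r_1+r_2)/\sqrt2$ and $\varrho=(r_1^2+r_2^2)^{1/2}$, so that $\rho\le\varrho\le\sqrt2\rho$.

*Regularity of $\Phi$.* In each pocket, $\nabla^2\Phi=2(V-E_{\rm FN})\Phi$ is square integrable. Let $u=\Phi/(\varrho^2+\tau^2)^{1/2}$ with $\tau>0$. Hardy's inequality in the six variables $(x_1,x_2)$, followed by integration by parts in the pocket, gives

$$4\|u/\varrho\|^2\le\|\nabla u\|^2\le\|u/\varrho\|^2+\|\nabla^2\Phi\|\,\|u/\varrho\| .$$

Letting $\tau\to0$, we find that $\Phi/\rho^2$ and $\nabla\Phi/\rho$ are in $L^2$. The pocket is invariant under dilations and under translations of $x_3$, and its boundary is smooth for $\rho>0$. Summing the local $H^2$ estimates [12] over dyadic shells in $\varrho$ therefore shows that $\Phi\in H^2$ in each pocket.

*Construction.* Let $T$ interchange the radii $r_1$ and $r_2$ while keeping the directions of $x_1$ and $x_2$. It preserves volume and sends $n$ to $-n$. Let $0\le\zeta\le1$ now be a smooth even function, equal to one on $[-\frac14,\frac14]$ and zero outside $(-\frac12,\frac12)$. Define

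$$e=\tfrac12\,\zeta(n/\rho)\,(\Phi+\Phi\circ T).$$

On the support of $e$, the first derivatives of $T$ are bounded and the second derivatives are $O(1/\rho)$. Thus $e\in H^2$ and $\nabla e/\rho\in L^2$ in each pocket. The function $e$ is even in $n$ and vanishes on $\Sigma$, and $\partial_ne|_{0+}=j/2$.

The normal lines are straight, and the volume element is $(1-n^2/\rho^2)^2dn\,dS$. The weight lies between $9/16$ and $1$ on the support of $e$. The one-dimensional trace inequality gives $K<\infty$. Integration along the normals gives, in the norm of $L^2(\Sigma)$ and for $n>0$,

$$\|\partial_ne-j/2\|\le Cn^{1/2},\qquad\|e-nj/2\|\le Cn^{3/2},\qquad\|\nabla_\parallel e\|\le Cn^{1/2}, \tag{A2}$$

where $\nabla_\parallel$ is the part of the gradient perpendicular to $\nabla n$.

Choose $\chi\in C_c^\infty[0,\infty)$ with $0\le\chi\le1$ and $\chi(0)=1$, and set

$$\Psi_\delta=\Phi+v_\delta,\qquad v_\delta=-\chi(|n|/\delta)\,e .$$

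The two normal derivatives of $\Psi_\delta$ agree on $\Sigma$, so $\Psi_\delta$ is regular. Also,

$$\Psi_\delta=(1-\tfrac12\chi\zeta)\Phi-\tfrac12\chi\zeta\,\Phi\circ T$$

has the sign of $D$, because $\Phi\circ T$ has the opposite sign. Since $T$ commutes with exchange of electrons 1 and 2, $\Psi_\delta$ is antisymmetric. After normalization it is therefore of the form (1). It is invariant under rotations and reflections, so $U$ depends only on the distances.

*Energy and variance.* Let $\beta(t)=t\chi(t)$. By Eq. (A2), $\|v_\delta\|=O(\delta^{3/2})$ and $\|\nabla_\parallel v_\delta\|=O(\delta)$. For $n>0$,

$$\partial_nv_\delta=-\tfrac12\,j\,\beta'(n/\delta)+O(\delta),\qquad \nabla^2v_\delta=-\frac{j}{2\delta}\,\beta''(n/\delta)+O(1),$$

with the errors measured in $L^2(dX)$. The second error includes the term $\delta^{-1}\chi'e\,\nabla^2n$. Because $|\nabla^2n|\le C/\rho$ on the support of $e$, its norm is at most $C\|e/(n\rho)\|$. This is finite by Hardy's inequality along the normals.

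Finally, $\|Vv_\delta\|=O(\delta^{1/2})$ and $Q(\Phi,v_\delta)=0$. Adding the contributions from both sides of $\Sigma$, and using dominated convergence for the volume element, we obtain

$$\varepsilon\sim\frac{K\delta}4\int_0^\infty\beta'^2dt,\qquad\sigma^2\sim\frac K{8\delta}\int_0^\infty\beta''^2dt .$$

Take $\beta(t)=1-e^{-t}$, multiplied by a cutoff on a long scale $t_1$. Both integrals tend to $1/2$ as $t_1\to\infty$. A diagonal sequence then has $\varepsilon\sigma^2\to K^2/128$. This completes the proof of Theorem 1.

## Appendix B: Cusp conditions on the nodal surface

### 1. The kink near a crossing

Let electrons $1$ and $q$ coincide at the crossing $X_*$. Put $y=x_1-x_q$, and let $z$ denote the midpoint of the pair together with the other positions. The kinetic operator is $-\nabla_y^2$ plus a constant-coefficient operator in $z$.

At $X_*$, split the differential of $D$ into its $y$ and $z$ parts, $dD=\ell_y+\ell_z$. Both parts are nonzero by the definition of a crossing. Hence

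$$\tfrac14\ell_y+\tfrac12\ell_z\quad\text{is not a multiple of }dD . \tag{B1}$$

**Lemma 1.** *Suppose that $A+|y|B$ vanishes on $\Sigma$ near $X_*$, where $A\in C^2$, $B\in C^\infty$ and $B(X_*)=0$. Then $dB$ is a multiple of $dD$ at $X_*$.*

*Proof.* Take a smooth curve $X(t)$ in $\Sigma$ with $X(0)=X_*$ and $\dot y(0)\ne0$. Along it, $|y|$ is $|t|$ times a smooth positive function. Therefore $|y|B$ equals

$$|\dot y(0)|\;dB(\dot X(0))\;t|t|$$

plus a $C^2$ function. It also equals $-A$, which is $C^2$. Thus $dB(\dot X(0))=0$. Vectors with $\dot y\ne0$ are dense in the tangent hyperplane, so $dB$ vanishes on that hyperplane. ∎

Suppose now that $j=0$ on $\Sigma_{\rm reg}$ near $X_*$. Then $H\Phi=E_{\rm FN}\Phi$ in a neighborhood of $X_*$, except possibly on $y=0$. That set has codimension three and zero $H^1$ capacity, so the equation holds weakly in the whole neighborhood.

We use Theorem 1.4 of Fournais *et al.* [15]. It states that near a point where exactly two electrons coincide, and no other particles do, any local $H^1$ solution has the form

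$$\Phi=A+|y|B$$

with $A$ and $B$ real analytic.

Substituting this into the equation and multiplying by $|y|$ gives $F_1+|y|F_2=0$. Here $F_1$ and $F_2$ are analytic, and

$$F_1=A-2B-2y\cdot\nabla_yB+O(|y|^2).$$

Restriction to lines through $y=0$ shows that $F_1\equiv0$. We recover the cusp conditions [13,14],

$$B=\tfrac12A,\qquad\nabla_yB=\tfrac14\nabla_yA\qquad\text{at }y=0. \tag{B2}$$

Since $\Phi(X_*)=0$, both $A$ and $B$ vanish at $X_*$. Hence $\Phi$ is differentiable there, with $d\Phi=dA$. Because $\Phi$ vanishes on $\Sigma$, we have $dA=\gamma\,dD$ for some number $\gamma$.

By Eq. (B2), the function $e^{-|y|/2}\Phi$ is $C^{1,1}$. It solves an elliptic equation with bounded coefficients, since the exponential removes the term $1/|y|$. It is positive where $D>0$, so Hopf's lemma gives $\gamma\ne0$.

Equation (B2) now yields $dB=\gamma(\frac14\ell_y+\frac12\ell_z)$. This contradicts Lemma 1 and Eq. (B1), and proves the first statement of Theorem 2.

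If $E_{\rm FN}$ were the exact energy, $\Phi$ would minimize the unconstrained energy and solve the Schrödinger equation everywhere. Then $j$ would vanish. So the existence of a crossing implies a positive fixed-node error.

### 2. Existence of crossings

*Single determinants.* Collect the up orbitals into a vector $\varphi(x)$. They are linearly independent and analytic. We can therefore find $x\ne0$ and a direction $h$ such that $\varphi(x)$ and $h\cdot\nabla\varphi(x)$ are independent, and such that some down orbital is nonzero at $x$. Choose $x_3,\dots,x_{N_\uparrow}$ in general position, so that their orbital vectors complete these two to a basis.

At $x_1=x_2=x$ we then have $D^\uparrow=0$ and $\nabla_1D^\uparrow=-\nabla_2D^\uparrow\ne0$. Move $x_1$ slightly along the nodal surface and place a down electron $q$ on it. Put the remaining down electrons in general position, so that $D^\downarrow\ne0$. Now $\nabla_qD=0$, while $\nabla_1D$ and $\nabla_2D$ are nonzero. This is a crossing.

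*Be.* Let electrons 1 and 2 be up and electrons 3 and 4 be down. Place all four on a sphere on which the $1s$ and $2p$ radial functions are nonzero. On this sphere the $2s^2$ configuration vanishes, and $D$ is a nonzero constant times $(x_1-x_2)\cdot(x_3-x_4)$. Up to a common scale, take

$$x_1=x_3=(1,1,1),\qquad x_2=(-1,1,1),\qquad x_4=(1,-1,1).$$

Then $D=0$. The components of the four gradients tangent to the sphere are all nonzero, and those of electrons 1 and 3 differ. This is a crossing of order four.

*Ne.* Place the five up electrons in a plane through the nucleus. The $p$ orbital normal to the plane vanishes at all of them, so $D^\uparrow=0$. The derivative of $D^\uparrow$ with respect to moving electron $i$ out of the plane is the normal derivative of that orbital times a $4\times4$ minor. The other four orbitals are linearly independent on the plane. In general position, all five derivatives are therefore nonzero. Placing the down electrons as in the single-determinant case gives a crossing of order five. This completes the proof of Theorem 2.

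## Appendix C: Body order and polynomial order

### 1. Mixed differences

Let $X$ and $X'$ be two configurations. For a set $S$ of electrons, let $X^S$ be obtained from $X$ by taking the positions of the electrons in $S$ from $X'$. For a set $I$ of electrons define

$$\Delta_If=\sum_{S\subset I}(-1)^{|S|}f(X^S).$$

This operator annihilates any function that is independent of some electron in $I$. In particular, it annihilates all $m$-electron exponents if $|I|>m$. The property $\Delta_If=0$ for almost all $(X,X')$ is preserved when $f$ converges almost everywhere.

**Lemma 2.** *Let $f$ be continuous on either side of $\Sigma$ near $Y\in\Sigma_{\rm reg}$, with different limits $f_+$ and $f_-$ at $Y$. If $\nabla_iD(Y)\neq0$ for every $i\in I$, then $\Delta_If\ne0$ on a nonempty open set.*

*Proof.* Choose vectors $h_i$ with $h_i\cdot\nabla_iD(Y)=1$. Obtain $X$ from $Y$ by displacing one electron $i_0\in I$ by $-th_{i_0}/2$, and put $x_i'=x_i+th_i$ for $i\in I$. Then

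$$D(X^S)=t\,(|S|-\tfrac12)+O(t^2).$$

For small $t>0$, only the corner $S=\emptyset$ lies on the negative side. Thus $\Delta_If\to f_--f_+\ne0$ as $t\to0$. Continuity at the corners gives the open set. ∎

To prove Theorem 3(a), suppose $\varepsilon_m=0$. By Eq. (A1), there is a sequence of $m$-electron exponents that converges almost everywhere to $w$. So $\Delta_Iw=0$ almost everywhere whenever $|I|>m$.

Let $I$ consist of the $k$ electrons with nonzero gradient at the crossing. By Theorem 2, $w$ jumps at points arbitrarily close to the crossing, where these gradients are still nonzero. Lemma 2 gives a contradiction.

### 2. Ne-like ions

Rescale lengths by $Z$ and put $\lambda=1/Z$. Then $H=Z^2(H_0+\lambda W)$, where $H_0$ is the hydrogenic Hamiltonian of unit charge. The normalized closed-shell determinant $D$ is the simple, isolated fermionic ground state of $H_0$, with energy $E_0$.

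Apply analytic perturbation theory for quadratic forms [16] to the antisymmetric functions in $\mathcal F$. For small $\lambda$, the fixed-node ground state is simple and has a uniform gap. It satisfies

$$\Phi=D+\lambda\Phi_1+O(\lambda^2)\quad\text{in }H^1,\qquad (H_0-E_0)\Phi_1=(E_1-W)D\quad\text{off }\Sigma,$$

where $\Phi_1\in\mathcal F$ and $E_1=\langle D,WD\rangle$. The choice $U=0$ has a scaled error $O(\lambda^2)$. This is the upper bound in Theorem 3(b).

We claim that $\Phi_1$ has a kink arbitrarily close to the crossing of order five. Otherwise its equation holds weakly in a full neighborhood of the crossing. Put

$$B=\tfrac12D(0,z)+\tfrac14\,y\cdot\nabla_yD(0,z).$$

Then

$$\nabla_y^2(|y|B)=\frac{D(0,z)+y\cdot\nabla_yD(0,z)}{|y|}.$$

Consequently $A=\Phi_1-|y|B$ solves an elliptic equation with smooth coefficients and a Lipschitz right-hand side. By Schauder theory, $A\in C^2$. But $dB=\frac14\ell_y+\frac12\ell_z$, which contradicts Lemma 1 and Eq. (B1).

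Suppose that, along a sequence $\lambda\to0$, some four-electron Jastrow factors have scaled error $o(\lambda^2)$. The gap implies $De^U=D+\lambda\Phi_1+o(\lambda)$ in $L^2$. Along a subsequence, $U/\lambda$ then converges almost everywhere to $\Phi_1/D$. Hence all fivefold mixed differences of $\Phi_1/D$ vanish. Since $\Phi_1/D$ jumps at the kink, this contradicts Lemma 2. The scaled error is therefore at least $c\lambda^2$, and multiplication by $Z^2$ proves Theorem 3(b).

### 3. Polynomials for Li

It suffices to consider small $\varepsilon$. By Theorem 2, $j\ne0$ on a relatively open subset of $\Sigma_{\rm reg}$. Choose a point $Y$ in it at which the three electrons and the nucleus are not coplanar. Near $Y$, the six scaled distances and three Euler angles are smooth coordinates. Make a linear change so that one coordinate is $t=R(r_2)-R(r_1)$.

Let $\theta>0$ be the magnitude of the jump of $w$ at $Y$. Choose a small coordinate box, with $|t|\le t_0$, in which $|\Phi|\ge c|t|$. Make it so small that, on each side of the node, $w-U_0$ is within $\theta/8$ of its limit at $Y$.

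By Eq. (A1), some line in the $t$ direction through this box has $\int|\partial_tv|^2dt\le C\varepsilon$. Since $v=0$ at $t=0$, it follows on this line that

$$\big|e^{U_0+P-w}-\alpha\big|=|v/\Phi|\le C\sqrt{\varepsilon/|t|}.$$

The normalization of $\Psi$ has been absorbed into $P$. Put $\delta=C_1\varepsilon$, with $C_1$ a large constant. Then $|P-(w-U_0)|\le\theta/8$ for $\delta\le|t|\le t_0$. On this set $|P|\le M_0$, with $M_0$ independent of $P$ and $p$. Furthermore,

$$|P(\delta)-P(-\delta)|\ge\theta/2 .$$

On the line, $P$ is a polynomial in $t$ of degree at most $p$. Let $M_1$ be the maximum of $|P|$ on $[-t_0,t_0]$. Bernstein's inequality gives $|P'|\le2pM_1/t_0$ for $|t|\le t_0/2$.

If $4p\delta>t_0$, the desired bound already holds. Otherwise,

$$M_1\le M_0+2p\delta M_1/t_0\le M_0+M_1/2,$$

so $M_1\le2M_0$. Then $\theta/2\le8p\delta M_0/t_0$. In both cases $\varepsilon\ge c/p$, which proves Theorem 3(c).

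## Appendix D: Bosonic cluster functions

We expand the logarithm of the wave function, as in logarithmic perturbation theory [17] and the Jastrow–Feenberg hierarchy [18]. The formal expansion is classical. What we need are bounds on its remainder and a proof that no body order drops out.

### 1. Construction and upper bound

Use the scaled units of Appendix C. Let $\Psi_0\propto\prod_ie^{-r_i}$ be normalized, with energy $E_0$, and put $d\mu=\Psi_0^2\,dX$. For $\Psi=\Psi_0e^U$,

$$E_L=E_0+LU-\tfrac12|\nabla U|^2+\lambda W,\qquad L=-\tfrac12\nabla^2+\sum_i\hat x_i\cdot\nabla_i . \tag{D1}$$

Let $\mathcal A$ be the algebra of functions that lie in $L^\nu(\mu)$ for every finite $\nu$.

**Lemma 3.** *If $f\in\mathcal A$ has mean zero, then the mean-zero solution of $Lu=f$ lies in $\mathcal A$, together with its first and second derivatives.*

*Proof.* Consider the Markov semigroup $e^{-tL}$ with the projection on constants subtracted. Its norm is at most 2 on $L^1(\mu)$ and $L^\infty(\mu)$. On $L^2(\mu)$ its norm is $e^{-3t/8}$, by the hydrogenic gap. Interpolation gives exponential decay on $L^\nu(\mu)$ for $1<\nu<\infty$, so $u=\int_0^\infty e^{-tL}f\,dt$ lies in $\mathcal A$.

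The drift in $L$ is bounded, and the density of $\mu$ varies by a bounded factor on unit balls. Summing the interior $W^{2,\nu}$ estimates [12] over such balls bounds the derivatives. ∎

The inverse of $L$ commutes with permutations, rotations and reflections. It also preserves dependence on a given subset of electrons. Define

$$Lu_1=E_1-W,\qquad Lu_k=E_k+f_k,\qquad f_k=\tfrac12\sum_{l=1}^{k-1}\nabla u_l\cdot\nabla u_{k-l}\quad(k\ge2), \tag{D2}$$

where the constants $E_k$ make the right-hand sides have mean zero.

For the first equation, note that

$$L(r_{ij}/2)=-\frac1{r_{ij}}+\tfrac12(\hat x_i-\hat x_j)\cdot\frac{x_i-x_j}{r_{ij}}, \tag{D3}$$

and that the last term is bounded. We can thus take $u_1$ to be a sum of pair terms, each equal to $r_{ij}/2$ plus a function supplied by Lemma 3. By induction, all $u_k$ and $\nabla u_k$ lie in $\mathcal A$.

The scalar product of two gradients vanishes unless the two functions share an electron. The same induction therefore gives

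$$u_k=\sum_{|S|\le k+1}u_{k,S},$$

where $u_{k,S}$ depends only on the electrons in $S$, and the terms transform into one another under permutations. The functions $u_{k,S}$ are continuous, are smooth outside $\mathcal C$, and lie in $\mathcal A$ together with their gradients.

To control large values, take a smooth function $\vartheta$ with $\vartheta(t)=t$ for $|t|\le1$, bounded together with its first two derivatives. Define the $m$-electron exponent

$$U^{(m)}=\sum_{k=1}^{m-1}\sum_S\lambda^{k-1}\vartheta(\lambda u_{k,S}).$$

It is bounded uniformly in $\lambda$, so the normalized density $\Psi^2$ is comparable to that of $\mu$.

Let $\mathcal B$ be the set where $|u_{k,S}|>1/\lambda$ for some $S$ and some $k<m$. By Markov's inequality, $\mu(\mathcal B)$ vanishes faster than any power of $\lambda$. On $\mathcal B$, $|E_L|$ is bounded by a fixed function in $L^{5/2}(\mu)$, since $W\in L^{5/2}(\mu)$. Hölder's inequality shows that the contribution of $\mathcal B$ to the variance also vanishes faster than any power.

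Outside $\mathcal B$, Eqs. (D1) and (D2) give, for $m\ge2$,

$$E_L=\sum_{k=0}^{m-1}\lambda^kE_k-\tfrac12\sum_{\substack{l,l'<m\\ l+l'\ge m}}\lambda^{l+l'}\,\nabla u_l\cdot\nabla u_{l'} .$$

For $m=1$ we simply have $E_L=E_0+\lambda W$. In either case $\sigma=O(\lambda^m)$ and $E\to E_0$.

Because $W\ge0$, the next level $E'$ of $H_0+\lambda W$ is at least $E_0+3/8$. Temple's inequality [19], $\varepsilon\le\sigma^2/(E'-E)$, now gives $\varepsilon=O(\lambda^{2m})$. Restoring the units proves both upper bounds in Theorem 4.

### 2. No body order drops out

**Lemma 4.** *For $1\le k<N$, the function $x_1\mapsto\Delta_{\{2,\dots,k+1\}}u_k$ is not affine for some choice of the other positions. In particular, $\Delta_{\{1,\dots,k+1\}}u_k\not\equiv0$.*

*Proof.* For $k=1$ this follows from the cusp $r_{12}/2$, since the rest of $u_1$ is $C^1$. Let $k\ge2$ and assume the statement for $k-1$. Put $I=\{1,\dots,k+1\}$ and $q=k+1$.

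We first determine the singularity of $f_k$ where $y=x_1-x_q$ vanishes and no other particles coincide. Write $\tilde u_1=u_1-|y|/2$ and $\tilde u_l=u_l$ for $l\ge2$. These functions are even in $y$. For $l\ge2$,

$$f_l=\hat y\cdot\nabla_y\tilde u_{l-1}+\tfrac12\sum_{l'=1}^{l-1}\nabla\tilde u_{l'}\cdot\nabla\tilde u_{l-l'}+\tfrac14\delta_{l2}. \tag{D4}$$

By Eq. (D3), $L\tilde u_1$ is locally Lipschitz, so $\tilde u_1\in C^{2,1/2}$. If the preceding functions are $C^{2,1/2}$, then $f_l$ is Lipschitz, because $\nabla_y\tilde u_{l-1}$ vanishes at $y=0$. Schauder theory thus gives $\tilde u_l\in C^{2,1/2}$ for every $l$.

Along a line $y=t\omega$ with $|\omega|=1$, Eq. (D4) now reads

$$f_k=|t|\,(\omega\cdot\nabla_y)^2\tilde u_{k-1}\big|_{y=0}+(\text{a }C^1\text{ function of }t)+o(t). \tag{D5}$$

The cluster structure implies

$$\Delta_{\{2,\dots,k\}}\tilde u_{k-1}=G(x_1)+G(x_q)+\text{terms independent of }x_1\text{ and }x_q .$$

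By the induction hypothesis and continuity, we can put the other coordinates in general position with $G$ not affine. The function $G$ is continuous, and smooth outside a finite set. So $(\omega\cdot\nabla)^2G(x)\ne0$ at some generic point $x$ and for some $\omega$.

Set $x_1=x+t\omega/2$ and $x_q=x-t\omega/2$, and put $x_1'$ and $x_q'$ in general position. The terms of $\Delta_If_k$ that contain $x_1'$ or $x_q'$ are smooth in $t$. By Eq. (D5), the remaining terms contain

$$\tfrac12|t|\,(\omega\cdot\nabla)^2G(x).$$

Hence $\Delta_If_k$ is not differentiable at $t=0$.

Suppose the lemma failed for $k$. Let $\Pi$ be $\Delta_Iu_{k,I}$ with all primed positions at the origin. It is symmetric and affine in $x_1$, so it is a polynomial. The difference $u_k-\Pi$ is a sum of functions, each independent of at least one electron in $I$. Applying $L$, in the sense of distributions away from the nucleus, preserves this property. Thus $\Delta_If_k=\Delta_IL\Pi$, which is smooth away from the nucleus. This is a contradiction. ∎

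### 3. Lower bound

Suppose that, along a sequence $\lambda\to0$, normalized $m$-electron functions $\Psi_0e^U$ have scaled error $o(\lambda^{2m})$. By the uniform gap, they lie within $o(\lambda^m)$ of the ground state in $L^2$. By the upper bound, the normalized function $\Psi_0\exp(U^{(m+1)}+c_\lambda)$ lies within $O(\lambda^{m+1})$ of it, and $c_\lambda\to0$.

At any fixed configuration, $U^{(m+1)}=\sum_{k\le m}\lambda^ku_k$ once $\lambda$ is small. Along a subsequence we therefore have, almost everywhere,

$$\lambda^{-m}\Big(U-c_\lambda-\sum_{k<m}\lambda^ku_k\Big)\longrightarrow u_m .$$

The left-hand side is a sum of functions of at most $m$ electrons. Hence $\Delta_Iu_m=0$ almost everywhere for $|I|=m+1$, and by continuity everywhere. This contradicts Lemma 4. The scaled error is thus at least $c\lambda^{2m}$, which completes the proof of Theorem 4.
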